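\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bO}{\mathbf{\Omega}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
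\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Direct sums of flags and optimal positivity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson proved that the equivariant coproduct coefficients of the Sato flag variety are Graham-positive, with a bound on the power of each linear form. We extend this theorem to motivic Segre classes, to direct sums of any number of partial flag varieties, and to all classical types. In this setting the bounds measure orders of poles, and we show that every one of them is attained.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Taking direct sums of subspaces makes the equivariant cohomology of the Sato flag variety a comodule over that of the Sato Grassmannian. The structure constants $\hat c^w_{\mu,v}(y)$ in the Schubert bases are the double Edelman--Greene coefficients. Order the integers by
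\[
 1\prec 2\prec\cdots\prec -2\prec -1\prec 0 .
\]
Lam, Lee, and Shimozono proved that $\hat c^w_{\mu,v}(y)$ is a nonnegative polynomial in the forms $y_i-y_j$ with $i\succ j$ \cite[Theorem~4.22]{LLS}. Anderson showed that such a form is needed at most twice in a monomial if $i\le 0<j$, and at most once otherwise \cite[Theorem~8.5]{A1}. He later proved positivity in K-theory, without the bounds \cite{A2}. Combinatorial formulas exhibiting the bounds in cohomology were found by Gregory, Hamaker, and Yu for vexillary permutations \cite{GHY}, and by Chou and Yu in general \cite{CY}. In type C, \cite[Theorem~9.3]{A1} gives positivity for two independent sets of parameters, but identifying the two sets produces forms $y_i-y_j$ of both signs.

This article concerns the \emph{motivic Segre classes} $S_w$ of Schubert cells. They depend on a parameter $q$, and they specialize to structure sheaves, to Segre--MacPherson classes, and to Schubert classes. We take the direct sum of $r\ge2$ arbitrary partial flag varieties, with the torus acting diagonally, and expand
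\[
 \boxplus^*\bS_w=\sum_{\bv=(v_1,\dots,v_r)} C^w_{\bv}\; S_{v_1}\times\cdots\times S_{v_r}.
\]
The role of a linear form $\chi$ is played by
\[
 \pi_\chi=\frac{e^{-\chi}-1}{1-qe^{-\chi}}.
\]
The main result in type A (Theorem~\ref{t.A}) says that $(-1)^{\ell(w)-\sum\ell(v_s)}C^w_\bv$ is a polynomial with nonnegative integer coefficients in $q$ and the $\pi_{y_i-y_j}$ with $i\succ j$. Its degree in $\pi_{y_i-y_j}$ is at most
\[
 r(r-1)\quad\text{if } i\le0<j,\qquad\qquad r-1\quad\text{otherwise}.
\]
Anderson's theorem is the lowest-degree part of this statement when $q=0$, $r=2$, and the first factor is a Grassmannian. Theorem~\ref{t.C} is the analogue in types B, C, and D, again for the diagonal torus.

All the bounds are optimal, for every weight, every $r$, and every type (Theorems~\ref{t.sharpA} and~\ref{t.sharpC}). The parameter $q$ is essential here. In cohomology, a repeated factor can be removed by rewriting it, as in
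\[
 (y_0-y_1)^2=(y_0-y_1)(y_0-y_2)+(y_0-y_1)(y_2-y_1).
\]
The degree in $\pi_\chi$, on the other hand, is at least the order of the pole along $qe^{-\chi}=1$, and we find coefficients with poles of the largest order allowed.

Two limitations should be stated. The proofs give no combinatorial rule. In types B, C, and D, they also use a second positive quantity $\varsigma_\chi$ alongside $\pi_\chi$. It disappears for Schubert and Segre--MacPherson classes, but I have not been able to remove it in general.

The argument draws on several earlier ideas. Bounding monomials by the weights on a quotient of Lie algebras comes from Graham's theorem \cite{Gr}, as used in \cite{A1} and refined in \cite{GX}. Using the centralizer of the diagonal torus to discard unwanted weights is the idea behind the $S$-factorizations of \cite{A2}. Our vanishing statement is a version in families of a theorem of Sch\"urmann, Simpson, and Wang \cite{SSW}. Positivity in terms of $R$-matrix entries such as $\pi_\chi$ appears in the puzzle rules of Knutson and Zinn-Justin \cite{KZJ}. Direct sums of flags were studied by Bergeron and Sottile \cite{BS}, and direct sums of Grassmannians in equivariant K-theory by Knutson and Lederer \cite{KL}. The step that produces the degree bounds is a decomposition of the Hilbert series of a homogeneous Hodge module (Proposition~\ref{p.hilb}).

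\section{Preliminaries}

Varieties are complex. For a torus $T$, we write $\Lambda$ for the character lattice, $R(T)$ for the representation ring, and $\int_Z$ for the equivariant Euler characteristic of a K-theory class on $Z$. For $0\neq\chi\in\Lambda$, we have
\begin{equation}\label{e.weights}
 1+q\pi_\chi=\frac{1-q}{1-qe^{-\chi}},\qquad
 e^{-\chi}(1+q\pi_\chi)=1+\pi_\chi ,
\end{equation}
and we set $\varsigma_\chi=e^{-\chi/2}(1+q\pi_\chi)$. Both $\pi_\chi$ and $\varsigma_\chi$ are positive when $0<q<1$ and $1<e^{-\chi}<q^{-1}$. A \emph{pole along $\chi$} means a pole along the irreducible hypersurface $qe^{-\chi}=1$ in $T\times\C^*$.

\subsection{Motivic Chern and Segre classes}\label{ss.mc}

Let $X$ be a nonsingular quasi-projective $T$-variety, and let $Y\subseteq X$ be a nonsingular, irreducible, locally closed, invariant subvariety. A \emph{log resolution} is an equivariant projective morphism $\rho\colon\tilde Y\to X$ extending the inclusion, where $\tilde Y$ is nonsingular and $\partial=\tilde Y\smallsetminus Y$ is a simple normal crossings divisor. Writing $\lambda(E)=\sum_p(-q)^p[\bigwedge^pE]$, put
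\[
 \MC(Y)=\rho_*\Big(\lambda\big(\Omega^1_{\tilde Y}(\log\partial)\big)\cdot\cO(-\partial)\Big),
 \qquad
 S(Y)=\frac{\rho_*\lambda\big(\Omega^1_{\tilde Y}(\log\partial)\big)}{\lambda(\Omega^1_X)}
\]
in $K_T(X)[[q]]$. The first is the motivic Chern class \cite{BSY,FRW,AMSS}, with its usual parameter set to $-q$. The numerator of the second is the normalized Serre dual of the first, so $S(Y)$ is the Segre motivic class of \cite{MNS}. Both are independent of $\rho$, and are compatible with products and with restriction to invariant open sets. In the one-dimensional representation of weight $\chi$,
\begin{equation}\label{e.line}
 S(\C)=1,\qquad S(\{0\})=-\pi_\chi,\qquad S(\C\smallsetminus0)=1+q\pi_\chi .
\end{equation}

On $X=G/P$, let $X_u^\circ$ be the Schubert cell of dimension $\ell(u)$, let $\Omega_v^\circ$ be the opposite cell of codimension $\ell(v)$, and set $S_v=S(\Omega_v^\circ)$. The classes $\MC(X_u^\circ)$ and $S_v$ are dual bases over $R(T)[[q]]$ \cite{AMSS,MNS}:
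\begin{equation}\label{e.dual}
 \int_X\MC(X_u^\circ)\cdot S_v=\delta_{u,v}.
\end{equation}

There are three standard specializations.
\begin{enumerate}
\item At $q=0$, the class $S_v$ becomes $[\cO_{\Omega_v}]$, since Schubert varieties have rational singularities. Here $\pi_\chi\mapsto e^{-\chi}-1$ and $\varsigma_\chi\mapsto e^{-\chi/2}$.
\item The lowest term of the Chern character of $[\cO_{\Omega_v}]$ is $[\Omega_v]$. The lowest terms of $e^{-\chi}-1$ and $e^{-\chi/2}$ are $-\chi$ and $1$.
\item Put $q=e^{-\hbar}$, take the lowest terms of the Chern characters of numerator and denominator, and set $\hbar=1$. By the logarithmic formula for Chern--Schwartz--MacPherson classes \cite{Al}, $S_v$ becomes the Segre--MacPherson class of $\Omega_v^\circ$. Here $\pi_\chi\mapsto-\chi/(1+\chi)$, and $\varsigma_\chi$ has the same image as $1+\pi_\chi$.
\end{enumerate}

\subsection{Mixed Hodge modules}\label{ss.mhm}

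We use algebraic mixed Hodge modules and their underlying filtered left $\cD$-modules $(M,F)$. The following facts are due to Saito.

\medskip\noindent
(H1) \emph{Nearby and vanishing cycles} (\cite[\S3.2]{Sa1}, \cite[\S2]{Sa2}). Let $t$ be a coordinate on an affine space carrying $(M,F)$. Then $M$ has an exhaustive decreasing filtration $\cV^\alpha M$, indexed discretely by $\alpha\in\Q$, with finitely many jumps modulo $\Z$. It is preserved by $t\partial_t$ and by differential operators in the other coordinates, and $t\partial_t-\alpha$ is nilpotent on $\gr^\alpha_\cV M$. The maps
\begin{align*}
 t&\colon F_p\cV^\alpha M\to F_p\cV^{\alpha+1}M &&(\alpha>-1),\\
 \partial_t&\colon F_p\gr_\cV^\alpha M\to F_{p+1}\gr_\cV^{\alpha-1}M &&(\alpha<0)
\end{align*}
are bijective. Up to a shift of $F$, each $(\gr_\cV^\alpha M,F)$ is a direct summand of the filtered module underlying a mixed Hodge module on $\{t=0\}$. Since $\cV$ is functorial, all of this holds for filtered direct summands of $(M,F)$ as well.

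\medskip\noindent
(H2) \emph{Logarithmic comparison.} Let $D=D_1+D_2$ be a simple normal crossings divisor on a nonsingular variety $Z$ of dimension $d$. Let $\cL$ be the mixed Hodge module obtained from $\Q^H_{Z\smallsetminus D}[d]$ by $!$-extension across $D_1$ and $*$-extension across $D_2$, in either order. As a filtered differential complex, its de Rham complex is quasi-isomorphic to $\Omega^\bullet_Z(\log D)(-D_1)[d]$, filtered by the degree of forms. This is \cite[Proposition~3.11]{Sa2} when $D_1$ or $D_2$ is empty. In general, $\omega_Z(D_2)$ is the lowest Hodge piece of the right module, which gives a global comparison map. The assertion is then local, and locally $\cL$ is an external product of those two cases.

\medskip\noindent
(H3) \emph{Strictness} \cite[Theorem~2.14]{Sa2}. The filtered direct image of a mixed Hodge module under a projective morphism is strict. Its cohomology modules underlie mixed Hodge modules, whose perverse sheaves are the perverse cohomology sheaves of the direct image.

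\section{Homogeneous Hodge modules}

Let $N$ be a representation of $T$ whose weights $\chi_1,\dots,\chi_n$ lie in an open half-space. Let $t_1,\dots,t_n$ be the corresponding coordinates. Each cocharacter $\xi$ has an Euler operator $\theta_\xi=\sum_i\langle\chi_i,\xi\rangle\,t_i\partial_i$. We identify a $\cD_N$-module with its space of global sections.

\begin{definition}
A filtered $\cD_N$-module $(M,F)$ is a \textbf{homogeneous Hodge module} if the following two conditions hold.
\begin{enumerate}
\item Up to a shift of $F$, it is a direct summand of the filtered module underlying a mixed Hodge module.
\item It has a grading $M=\bigoplus_{\gamma\in\Lambda\otimes\Q}M_\gamma$ such that each $F_pM$ is graded, and each $\theta_\xi-\langle\gamma,\xi\rangle$ is locally nilpotent on $M_\gamma$.
\end{enumerate}
\end{definition}

It follows that $t_i$ and $\partial_i$ have degrees $\chi_i$ and $-\chi_i$. Each $F_pM$ is finitely generated over $\C[N]$, so its graded pieces are finite-dimensional. The normalized Hilbert series is
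\[
 h(M)=\prod_{i=1}^n(1-e^{-\chi_i})\cdot\sum_{p,\gamma}\dim(\gr^F_pM)_\gamma\;q^{-p}e^{-\gamma}.
\]
In this section, rational functions are expanded in powers of $q^{-1}$.

\begin{proposition}\label{p.hilb}
If $M$ is a homogeneous Hodge module, then $h(M)$ is a finite sum of terms
\begin{equation}\label{e.term}
 q^k\,\prod_{i\in J}\pi_{\chi_i}\,\prod_{i\in I}e^{-a_i\chi_i}(1+q\pi_{\chi_i}),
\end{equation}
where $k\in\Z$, the sets $I,J\subseteq\{1,\dots,n\}$ are disjoint, and $a_i\in\Q\cap(0,1)$. If $M$ is graded by $\Lambda$, then $\sum_{i\in I}a_i\chi_i\in\Lambda$ in every term.
\end{proposition}

\begin{proof}
Use induction on $n$. If $n=0$, the Euler operators vanish. So $M=M_0$, and $h(M)$ is a sum of powers of $q$.

For $n>0$, put $t=t_n$, $\chi=\chi_n$, and $\tau=e^{-\chi}$. The subspaces $\cV^\alpha M$ are stable under the Euler operators, so they are graded. By (H1),
\[
 (F_p\cV^kM)_\gamma=t^k\,(F_p\cV^0M)_{\gamma-k\chi}
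\]
for integers $k\ge0$. This vanishes for $k\gg0$, by finite generation and the half-space condition. Thus $\cV$ induces a finite filtration of $(F_pM)_\gamma$, and
\begin{equation}\label{e.dims}
 \dim(F_pM)_\gamma=\sum_\alpha\dim(F_p\gr_\cV^\alpha M)_\gamma .
\end{equation}

Let $M^\alpha$ be $\gr_\cV^\alpha M$ with all degrees lowered by $\alpha\chi$. The Euler operators of the hyperplane $\{t=0\}$ are $\theta_\xi-\langle\chi,\xi\rangle t\partial_t$, and $t\partial_t-\alpha$ is nilpotent on $M^\alpha$. So $M^\alpha$ is a homogeneous Hodge module on that hyperplane. Equation \eqref{e.dims} says that
\[
 h(M)=(1-\tau)\sum_\alpha\tau^\alpha h(M^\alpha).
\]
By (H1), we have $h(M^{\alpha+1})=h(M^\alpha)$ for $\alpha>-1$, and $h(M^{\alpha-1})=q^{-1}h(M^\alpha)$ for $\alpha<0$. Sum separately over the nonnegative integers, the negative integers, and each other coset of $\Z$. Using $(1-\tau)\sum_{k\ge1}(q\tau)^{-k}=\pi_\chi$ and \eqref{e.weights}, we obtain
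\[
 h(M)=h(M^0)+q\pi_\chi\,h(M^{-1})+\sum_{0<a<1}\tau^a(1+q\pi_\chi)\,h(M^{a-1}).
\]
This completes the induction.

The computation also shows that each term \eqref{e.term}, divided by $\prod(1-e^{-\chi_i})$, is a nonzero series with nonnegative coefficients, supported in degrees $\sum a_i\chi_i+\Lambda$. These series cannot cancel, which proves the last assertion.
\end{proof}

The $\cV$-filtration is used in a similar way in Sch\"urmann's specialization theorem \cite{Sch}. Hilbert series of Hodge filtrations are related to equivariant motivic Chern classes in \cite{DM}.

For classical root systems, the exponents $a_i$ can be rounded. The next lemma is the familiar integrality property of incidence matrices of directed graphs, together with half-integrality for bidirected graphs.

\begin{lemma}\label{l.round}
Let $\chi_i\in\Z^m$, for $i\in I$, be vectors whose entries have absolute values summing to at most $2$. Suppose $\gamma\in\Z^m$ equals $\sum a_i\chi_i$ for some $a_i\in[0,1]$. Then one can choose all $a_i\in\{0,\frac12,1\}$. If each $\chi_i$ is a difference of two standard basis vectors, one can choose all $a_i\in\{0,1\}$.
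\end{lemma}

\begin{proof}
Take $(a_i)$ to be a vertex of the polytope of solutions. The vectors $\chi_i$ with $0<a_i<1$ are then linearly independent. Form the matrix $A$ having these as columns, and delete its zero rows. There are at least as many rows as columns. Since $\gamma$ is integral, the absolute values in each row sum to at least $2$. So $A$ is square, and all absolute row and column sums equal $2$.

After reordering rows and columns, $A$ is block diagonal, and each block is either $(\pm2)$ or a signed incidence matrix of a cycle. A nonsingular block of this kind has determinant $\pm2$, so $2a_i\in\Z$ by Cramer's rule. In the second case every column of $A$ sums to zero, so $A$ must be empty.
\end{proof}

\section{Transversality and positivity}

Let $G$ be a connected reductive group, with flag variety $X=G/P$, and let $T\subseteq G$ be any torus. Let $H$ and $Q$ be connected closed subgroups containing $T$, and let $g\in G$ centralize $T$. The Lie algebras of $G$, $H$, and $Q$ are $\fg$, $\fh$, and $\fq$.

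\begin{theorem}\label{t.general}
Let $Y$ and $Y'$ be nonsingular, irreducible, affine, locally closed subvarieties of $X$, invariant under $H$ and $Q$ respectively. Suppose the weights $\chi_1,\dots,\chi_n$ of $T$ on
\[
 N=\fg/(\fq+\Ad_g\fh),
\]
listed with multiplicity, lie in an open half-space. Then
\[
 C=(-1)^{\dim Y-\codim Y'}\int_X\MC(Y)\cdot S(Y')
\]
is a finite sum of terms \eqref{e.term}, each with $k\ge0$ and $\sum_{i\in I}a_i\chi_i\in\Lambda$.
\end{theorem}

\begin{proof}
We construct a homogeneous Hodge module $M$ on $N$ with $h(M)=C$.

\medskip\noindent\emph{Step 1: a transverse family.}
Lift a weight basis of $N$ to weight vectors $\zeta_1,\dots,\zeta_n\in\fg$. They are nilpotent, since their weights are nonzero. The morphism
\[
 \epsilon\colon N\to G,\qquad \epsilon(t)=\exp(t_1\zeta_1)\cdots\exp(t_n\zeta_n)\,g,
\]
is equivariant for the conjugation action of $T$. Consider the condition that $\fg$ is spanned by $\fq$, $\Ad_{\epsilon(t)}\fh$, and the image of $d\epsilon_t\cdot\epsilon(t)^{-1}$. It is open and $T$-invariant, and it holds at $t=0$. Every $T$-orbit in $N$ has $0$ in its closure, so the condition holds for all $t$.

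Choose log resolutions $\rho\colon\tilde Y\to X$ and $\rho'\colon\tilde Y'\to X$, equivariant for $H$ and $Q$, with boundaries $\partial$ and $\partial'$. Define $\alpha\colon N\times\tilde Y\to X$ by $\alpha(t,z)=\epsilon(t)\rho(z)$, and let
\[
 Z=(N\times\tilde Y)\times_X\tilde Y'.
\]
The projection $f\colon Z\to N$ is projective and $T$-equivariant.

Let $A\subseteq\tilde Y$ and $A'\subseteq\tilde Y'$ be intersections of boundary components, allowing $A=\tilde Y$ and $A'=\tilde Y'$. They are invariant under the connected groups $H$ and $Q$. By the spanning condition, the maps $N\times A\to X$ and $A'\to X$ are transverse. So $Z$ is nonsingular, of pure dimension
\[
 d=n+\dim Y-\codim Y'
\]
if it is nonempty. The preimages $D_1$ and $D_2$ of $\partial$ and $\partial'$ form a simple normal crossings divisor $D=D_1+D_2$. Omitting pullbacks, we have an exact sequence on $Z$:
\begin{equation}\label{e.conormal}
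 0\to\Omega^1_X\to\Omega^1_N\oplus\Omega^1_{\tilde Y}(\log\partial)\oplus\Omega^1_{\tilde Y'}(\log\partial')\to\Omega^1_Z(\log D)\to0 .
\end{equation}

\medskip\noindent\emph{Step 2: an Euler characteristic.}
Put $\cK^p=\Omega_Z^p(\log D)(-D_1)$ and $\tau_i=e^{-\chi_i}$. The cohomology groups of $\cK^p$ are finitely generated graded $\C[N]$-modules, so their characters are defined. By \eqref{e.conormal}, the projection formula, and transverse base change,
\[
 \sum_p(-q)^p\int_Z\cK^p=\int_{N\times\tilde Y}\lambda(\Omega^1_N)\cdot\lambda\big(\Omega^1_{\tilde Y}(\log\partial)\big)\cdot\cO(-\partial)\cdot\alpha^*S(Y').
\]
By homotopy invariance, $\alpha^*S(Y')$ is the pullback of $\rho^*g^*S(Y')$ from $\tilde Y$. The centralizer of $T$ is a connected linear group, so $g$ acts trivially on $K_T(X)$. Therefore
\begin{equation}\label{e.euler}
 \sum_p(-q)^p\int_Z\cK^p=(-1)^{d-n}\,C\cdot\prod_{i=1}^n\frac{1-q\tau_i}{1-\tau_i}.
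\end{equation}
In particular, $C\cdot\prod(1-q\tau_i)$ lies in $R(T)[q]$.

\medskip\noindent\emph{Step 3: vanishing.}
This step follows \cite{SSW}. Let $\cL$ be as in (H2). The projections
\[
 \iota\colon Z\smallsetminus D\to N\times Y\qquad\text{and}\qquad \iota'\colon Z\smallsetminus D\to N\times Y'
\]
are affine immersions, being base changes of $Y'\to X$ and $Y\to X$. They extend to proper maps from $Z\smallsetminus D_1$ and $Z\smallsetminus D_2$, respectively. Let $pr$ and $pr'$ be the projections from $N\times Y$ and $N\times Y'$ to $N$. The two descriptions of $\cL$ give
\[
 pr_!\,\iota_*\Q[d]\;\cong\; f_*\cL\;\cong\; pr'_*\,\iota'_!\Q[d],
\]
where all functors are derived. We apply Artin vanishing \cite[4.1.1--4.1.3]{BBD}. The complexes $\iota_*\Q[d]$ and $\iota'_!\Q[d]$ are perverse. Since $pr$ and $pr'$ are affine, the left side lies in perverse degrees $\ge0$ and the right side in perverse degrees $\le0$. So $f_*\cL$ is a single mixed Hodge module. Let $(M,F)$ be its underlying filtered module.

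\medskip\noindent\emph{Step 4: the Hilbert series.}
Write $f=(f_1,\dots,f_n)$. By (H2), the direct image is computed by the hypercohomology of the Gauss--Manin complex $\mathcal G$. Its term in degree $p-d$ is $\cK^p[\partial_1,\dots,\partial_n]\,\delta$, where $\delta$ stands for $\prod\delta(t_i-f_i)$, and its differential is
\[
 \omega P\delta\mapsto d\omega\, P\delta-\sum_i df_i\wedge\omega\,\partial_iP\delta .
\]
The subcomplex $F_j\mathcal G$ is given by polynomials $P$ of degree at most $j+p-n$. By (H3) and Step~3, the hypercohomology of $F_j\mathcal G$ is $F_jM$, concentrated in degree $0$.

The torus acts on $\mathcal G$ and preserves $F$. Here $\partial_i$ and $\delta$ have characters $\tau_i^{-1}$ and $\prod\tau_i^{-1}$. Let $M_\gamma\subseteq M$ be the part with character $e^{-\gamma}$. The operator acting by $\langle\gamma,\xi\rangle$ on $M_\gamma$ is induced by the sum of $\theta_\xi$ and the Lie derivative along the corresponding vector field on $Z$. That vector field is tangent to $D$, so contraction with it preserves $\cK^\bullet$, and Cartan's formula shows that the Lie derivative is null-homotopic. Hence $\theta_\xi=\langle\gamma,\xi\rangle$ on $M_\gamma$. So $M$ is a homogeneous Hodge module graded by $\Lambda$.

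Taking Euler characteristics of $\gr^F\mathcal G$ and using \eqref{e.euler}, we find
\[
 h(M)=(-1)^d\Big(\sum_p(-q)^p\int_Z\cK^p\Big)\prod_{i=1}^n\frac{(1-\tau_i)(q\tau_i)^{-1}}{1-(q\tau_i)^{-1}}=C
\]
as rational functions. Now apply Proposition~\ref{p.hilb}.

It remains to see that $k\ge0$. Evaluate at a positive real point of $T$ where all $\tau_i>1$, and let $q\to0^+$. Each term \eqref{e.term} is $q^k$ times a function with a positive limit, while $C$ stays bounded by Step~2. So no $k$ is negative.
\end{proof}

\begin{corollary}\label{c.round}
In Theorem~\ref{t.general}, suppose $\Lambda$ has a basis $\{y_i\}$ in which every weight of $N$ has the form $\pm y_i\pm y_j$, $\pm2y_i$, or $\pm y_i$. Then $C$ is a polynomial with nonnegative integer coefficients in $q$, the $\pi_\chi$, and the $\varsigma_\chi$. Its total degree in the pair $(\pi_\chi,\varsigma_\chi)$ is at most the multiplicity of $\chi$ in $N$. If every weight has the form $y_i-y_j$, the $\varsigma_\chi$ are not needed.
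\end{corollary}

\begin{proof}
For fixed $k$, $I$, and $J$, the term \eqref{e.term} depends only on $\sum a_i\chi_i$. Apply Lemma~\ref{l.round}. For $a=0,\frac12,1$, the factor $e^{-a\chi}(1+q\pi_\chi)$ equals $1+q\pi_\chi$, $\varsigma_\chi$, $1+\pi_\chi$, respectively.
\end{proof}

We also record a known property of restrictions to fixed points.

\begin{corollary}\label{c.poles}
Let $T\subseteq B$ be a maximal torus and a Borel subgroup, and let $S_v$ be the class of a $B^-$-orbit. Its restriction to a $T$-fixed point $p$ has at most simple poles, and these lie along roots of $B$.
\end{corollary}

\begin{proof}
Take $Y=\{p\}$, $H=T$, $Q=B^-$, and $g=1$ in Theorem~\ref{t.general}.
\end{proof}

\section{Direct sum morphism and coproduct}\label{s.sum}

\subsection{Flag varieties}

Fix $r\ge2$. Let $V$ have basis $e_i$ for $-m<i\le m$, with the diagonal torus $T$ scaling $e_i$ by $y_i$. Let $B\subseteq GL(V)$ be the stabilizer of the standard flag $V_{\le\bullet}$. The torus acts diagonally on
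\[
 \bV=V^{\oplus r}=\C^r\otimes V,
\]
with weight spaces $W_i=\C^r\otimes e_i$. We write $e_i'$ for the copy of $e_i$ in the last summand.

Choose weakly increasing integer sequences $\ba^1,\dots,\ba^r$ of the same finite length, and let $\bp=\ba^1+\cdots+\ba^r$. Let $Fl(\ba;V)$ be the variety of flags whose $k$th member has dimension $m+a_k$. Define $Fl(\bp;\bV)$ similarly, using dimensions $rm+p_k$. Summing the $k$th members of $r$ flags, for each $k$, gives an equivariant closed embedding
\[
 \boxplus\colon Fl(\ba^1;V)\times\cdots\times Fl(\ba^r;V)\to Fl(\bp;\bV).
\]
Let $w$ and $v_1,\dots,v_r$ be permutations of $\Z$ moving finitely many integers, with descents in $\bp$ and in $\ba^1,\dots,\ba^r$, respectively. Write $\bv=(v_1,\dots,v_r)$ and $\ell(\bv)=\sum\ell(v_s)$. We take $m$ large enough that these permutations are supported in $(-m,m]$, and that all the sequences have entries in $[-m,m]$.

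As in \cite[\S8]{A1}, Schubert conditions in $\bV$ are imposed using the partial flag
\[
 \bV^-_j=V_{>0}^{\oplus(r-1)}\oplus V_{>j},\qquad -m\le j\le m .
\]
Let $Q\subseteq GL(\bV)$ be its stabilizer. Let $x_w$ be the flag with members $V_{\le0}^{\oplus(r-1)}\oplus wV_{\le p_k}$, and set $\bO_w^\circ=Q\cdot x_w$. The standard Levi subgroup of $Q$ fixes $x_w$. So $\bO_w^\circ$ is a single orbit of the unipotent radical of $Q$, and it is a Schubert cell, of codimension $\ell(w)$, for every Borel subgroup of $Q$. Put $\bS_w=S(\bO_w^\circ)$.

\begin{definition}
The \textbf{motivic coproduct coefficients} $C^w_\bv$ are defined by
\begin{equation}\label{e.coprod}
 \boxplus^*\bS_w=\sum_\bv C^w_\bv\;S_{v_1}\times\cdots\times S_{v_r}.
\end{equation}
\end{definition}

Writing $Y_\bv=\boxplus(X^\circ_{v_1}\times\cdots\times X^\circ_{v_r})$, the duality \eqref{e.dual} gives
\begin{equation}\label{e.pair}
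 C^w_\bv=\int_{Fl(\bp;\bV)}\MC(Y_\bv)\cdot\bS_w .
\end{equation}

These coefficients depend on the sequences $\ba^s$, but not on $m$. Indeed, passing from $m$ to $m+1$ adds $W_{-m}$ to each member of a flag, and this embedding carries $Y_\bv$ to $Y_\bv$. At level $m+1$, the cell $\bO_w^\circ$ is also the orbit of the larger group stabilizing only the $\bV^-_j$ with $|j|\le m$, since its Levi subgroup still fixes $x_w$. So we may use an ordered basis which begins with $W_{-m}$ and ends with $W_{m+1}$. For this order the embedding takes cells $X_u^\circ$ to cells, and \eqref{e.dual} shows that $\bS_w$ restricts to $\bS_w$. Thus the $C^w_\bv$ are the structure constants for the direct sum of partial Sato flag varieties.

We abbreviate $\pi_{y_i-y_j}$ to $\pi_{i,j}$.

\begin{theorem}\label{t.A}
The signed coefficient $(-1)^{\ell(w)-\ell(\bv)}C^w_\bv$ can be written as a polynomial in
\[
 \Z_{\ge0}[q][\,\pi_{i,j}\mid i\succ j\,]
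\]
whose degree in $\pi_{i,j}$ is at most $r(r-1)$ if $i\le0<j$, and at most $r-1$ otherwise.
\end{theorem}

\begin{proof}
We apply Corollary~\ref{c.round} to \eqref{e.pair}, with $G=GL(\bV)$ and $H=B^r$. Both $Y_\bv$ and $\bO_w^\circ$ are affine spaces. Choose $R\in SO_r$ with no zero entry in its last row, and let $g=R\otimes1$. This element centralizes $T$.

The algebra $\fg$ is the sum of blocks $\fg_{ij}=\Hom(W_j,W_i)$. Each is a space of $r\times r$ matrices, of weight $y_i-y_j$. Both $\fq$ and $\Ad_g\fh$ are sums of their intersections with these blocks.

The block of $\Ad_g\fh$ is zero for $i>j$. For $i\le j$, it is the $r$-dimensional space
\[
 \mathfrak d=\{R\,\mathrm{diag}(d_1,\dots,d_r)\,R^{-1}\}.
\]
The last row of such a matrix is $(R_{r1}d_1,\dots,R_{rr}d_r)R^{-1}$, which can be any vector. The matrices in $\mathfrak d$ are symmetric, so the same holds for the last column.

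The blocks of $\fq$ are read off from the flag $\bV^-_\bullet$. They are listed below, with the resulting dimensions of the blocks of $N=\fg/(\fq+\Ad_g\fh)$.
\[
\begin{array}{l|l|c}
 \text{indices}&\text{condition defining }\fq\cap\fg_{ij}&\dim N_{ij}\\ \hline
 j\le0<i&\text{none}&0\\
 i\le0<j&\text{all entries vanish}&r^2-r\\
 0<i<j&\text{last row vanishes}&0\\
 0<i=j&\text{last row vanishes off the diagonal}&0\\
 0<j<i&\text{last row vanishes off the diagonal}&r-1\\
 i<j\le0&\text{last column vanishes}&0\\
 i=j\le0&\text{last column vanishes off the diagonal}&0\\
 j<i\le0&\text{last column vanishes off the diagonal}&r-1
\end{array}
\]
So the weights of $N$ are the $y_i-y_j$ with $i\succ j$, with the stated multiplicities. They lie in an open half-space because $\prec$ is a total order.
\end{proof}

By \S\ref{ss.mc}, the same positivity and bounds hold for structure sheaves, with $e^{-\chi}-1$ in place of $\pi_\chi$. They hold for Segre--MacPherson classes with $-\chi/(1+\chi)$ in place of $\pi_\chi$. For Schubert classes the statement is as follows.

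\begin{corollary}\label{c.coh}
The coefficient $c^w_\bv(y)$ of $[\Omega_{v_1}]\times\cdots\times[\Omega_{v_r}]$ in $\boxplus^*[\bO_w]$ is a nonnegative integer polynomial in the $y_i-y_j$ with $i\succ j$, satisfying the bounds of Theorem~\ref{t.A}.
\end{corollary}

\begin{proof}
Set $q=0$, and let $d=\ell(w)-\ell(\bv)$. The Chern character of $C^w_\bv$ is $c^w_\bv(y)$ plus terms of degree greater than $d$. A product of $k$ factors $e^{-\chi}-1$ has lowest term $(-1)^k\prod\chi$. For fixed $k$ these lowest terms cannot cancel, since the weights lie in a half-space. So no monomial has $k<d$, and those with $k=d$ give the required expression.
\end{proof}

Taking $r=2$, $\ba^1=(0,\dots,0)$, and $\ba^2$ a long interval of integers recovers \cite[Theorem~8.5]{A1}.

\begin{remark}\label{r.big}
One can also let $T^r$ act, with independent weights on the summands, and take $g=1$. The weights of $N$ are then distinct roots of a Borel subgroup, so the signed coefficients are nonnegative and squarefree in the corresponding $\pi_\chi$. For $r=2$ these roots are $y_--y'_-$, $y_--y'_+$, $y'_--y_+$, and $y'_+-y_+$, where $+$ and $-$ stand for positive and nonpositive indices. This is the motivic form of \cite[Theorem~8.7]{A1}.
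\end{remark}

\subsection{Grassmannians}

The bounds are already attained when every factor is a Grassmannian.

\begin{theorem}\label{t.sharpA}
Let all $\ba^s=(0)$, and let $i\succ j$. Some coefficient $C^w_\bv$ has a pole along $y_i-y_j$ of order exactly $r(r-1)$ if $i\le0<j$, and of order exactly $r-1$ otherwise. So none of the bounds in Theorem~\ref{t.A} can be lowered.
\end{theorem}

\begin{proof}
Changing notation, fix any integers $l<i\le0<j<k$, and take $m$ large. Let $p\subseteq V$ be the coordinate subspace obtained from $V_{\le0}$ by replacing $e_i$ with $e_j$, and let $x=\boxplus(p,\dots,p)$. Let $w$ be the Grassmannian permutation with
\[
 w(\Z_{\le0})=\big(\Z_{\le0}\smallsetminus\{i,\,l,\,l-1,\dots,l-r+2\}\big)\cup\{j,\,k,\,k+1,\dots,k+r-2\}.
\]
We compute $\bS_w|_x$ in the standard affine chart at $x$. Its points are the graphs $\bE$ of linear maps from $x$ to the coordinate complement. The cell $\bO_w^\circ$ is defined by the conditions $\dim(\bE\cap\bV^-_h)=\#\{a\in w(\Z_{\le0})\mid a>h\}$, for $|h|\le m$.

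The space $\bE\cap\bV^-_0$ is isomorphic to the kernel of the block $W_j\to W_i$. So the condition for $h=0$ says that this block vanishes. It consists of $r^2$ coordinates of weight $y_i-y_j$.

Assume this condition, so that $\bE\cap\bV^-_0\cong W_j$. For $h>0$, the $e'_h$-component defines a linear form $b_h$ on this space. The form $b_j$ is constant and nonzero. The entries of the other $b_h$ are chart coordinates of weight $y_h-y_j$. The conditions for $h>0$ say that
\[
 b_h=0\ \ (0<h<j),\qquad b_h\in\C b_j\ \ (j<h<k),\qquad b_j\wedge b_k\wedge\cdots\wedge b_{k+r-2}\neq0 .
\]

Dually, $\bV/(\bE+\bV^-_0)\cong W_i$. For $h\le0$, let $c_h$ be the image of $e'_h$ in this quotient. The vector $c_i$ is constant and nonzero. Up to sign, the entries of the other $c_h$ are chart coordinates of weight $y_i-y_h$. The remaining conditions say that
\[
 c_h=0\ \ (i<h\le0),\qquad c_h\in\C c_i\ \ (l<h<i),\qquad c_i\wedge c_l\wedge\cdots\wedge c_{l-r+2}\neq0 .
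\]

So in this chart, the cell is defined by the vanishing of some coordinates and the nonvanishing of two determinants, in disjoint sets of variables. By \eqref{e.line},
\begin{equation}\label{e.local}
 \bS_w|_x=\pm\,\varphi\,\varphi'\;\pi_{i,j}^{\,r^2}
 \prod_{0<h<j}\pi_{h,j}^{\,r}\prod_{j<h<k}\pi_{h,j}^{\,r-1}
 \prod_{i<h\le0}\pi_{i,h}^{\,r}\prod_{l<h<i}\pi_{i,h}^{\,r-1},
\end{equation}
where $\varphi$ and $\varphi'$ are the classes of the complements of the two determinantal hypersurfaces. These are nonzero rational functions, since they equal $1$ at $q=0$. Apart from $q$, the first depends only on $y_j$ and the $y_h$ with $h\ge k$, and the second only on $y_i$ and the $y_h$ with $h\le l$.

A nonzero function which is independent of a variable occurring in $\chi$ has no zero or pole along $\chi$. Hence \eqref{e.local} has a pole of order $r^2$ along $y_i-y_j$. It has poles of order $r-1$ along $y_h-y_j$ for $j<h<k$, and along $y_i-y_h$ for $l<h<i$.

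Now restrict \eqref{e.coprod} to $(p,\dots,p)$:
\[
 \bS_w|_x=\sum_\bv C^w_\bv\,\prod_{s=1}^rS_{v_s}|_p .
\]
By Corollary~\ref{c.poles}, each product has a pole of order at most $r$ along $y_i-y_j$. It has no pole along the other weights just listed, because they are not roots of $B$. So for each of these weights, some $C^w_\bv$ has a pole of at least the asserted order. Theorem~\ref{t.A} gives the reverse inequality. As $l,i,j,k$ vary, all the weights in the statement occur.
\end{proof}

\begin{example}
Take $r=2$ and $(l,i,j,k)=(-1,0,1,2)$, so that $w$ corresponds to the partition $(2,2)$ and $p$ to the partition $(1)$. The determinants are single coordinates, and $\bS_w$ vanishes at the other three fixed points of $\boxplus(X_{(1)}\times X_{(1)})$. Since $S_{(1)}|_p=-\pi_{0,1}$, formula \eqref{e.local} gives
\[
 C^{(2,2)}_{(1),(1)}=\pi_{0,1}^{\,2}\,(1+q\pi_{2,1})\,(1+q\pi_{0,-1}).
\]
The corresponding coefficient in cohomology is $(y_0-y_1)^2$.
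\end{example}

\section{Types B, C, and D}

Give $V$ a nondegenerate form pairing $e_i$ with $e_{1-i}$, skew-symmetric in type C and symmetric in type D. The torus now has characters $y_1,\dots,y_m$, and $e_{1-i}$ has weight $-y_i$. Let $\bV$ be the orthogonal sum of $r$ copies of $V$. For type B, start from type D and adjoin a unit vector $e_*$ of weight zero, orthogonal to $V$, to any one of the summands. The group $G$ is $Sp(\bV)$ or $SO(\bV)$, and $H$ is the product of the standard Borel subgroups of the summands.

The sequences $\ba^s$ are now nonpositive, and all flags are isotropic. When a variety of flags is disconnected, we use the component containing the standard flag. The elements $w$ and $v_s$ are minimal coset representatives in the Weyl groups of rank $m$, regarded as signed permutations. With these changes, the definitions of $Q$, $\bO_w^\circ$, and $C^w_\bv$ in \S\ref{s.sum} apply as written, and so does the argument for independence of $m$.

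Define multiplicities $d(\chi)$ by the following table, where $i>j>0$ in the first two columns and $i>0$ in the last two.
\[
\begin{array}{c|cccc}
 \chi& y_i-y_j&-y_i-y_j&-2y_i&-y_i\ \text{(type B only)}\\ \hline
 d(\chi)& r-1&r(r-1)&r(r-1)/2&r-1
\end{array}
\]
These weights lie in an open half-space, since all are positive when $y_1<\cdots<y_m<0$.

\begin{theorem}\label{t.C}
In types B, C, and D, the signed coefficient $(-1)^{\ell(w)-\ell(\bv)}C^w_\bv$ is a polynomial with nonnegative integer coefficients in $q$ and the $\pi_\chi$ and $\varsigma_\chi$, for $\chi$ in the table. Its total degree in $(\pi_\chi,\varsigma_\chi)$ is at most $d(\chi)$.

Consequently, the coproduct coefficients for Schubert classes are nonnegative integer polynomials in these $\chi$, of degree at most $d(\chi)$ in each. The same holds for the signed coefficients of Segre--MacPherson classes, with $-\chi/(1+\chi)$ in place of $\chi$.
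\end{theorem}

\begin{proof}
By Corollary~\ref{c.round}, it suffices for the first statement to show that the table lists the weights of $N$. We use the same element $g=R\otimes1$, which preserves the form.

In types C and D, let $\sigma$ be the involution of $\mathfrak{gl}(\bV)$ taking an operator to minus its adjoint. It commutes with $\Ad_g$. It preserves the type A algebras $\fh$ and $\fq$, the latter because $(\bV^-_j)^\perp=\bV^-_{-j}$. Their fixed subalgebras are the present $\fh$ and $\fq$. Taking $\sigma$-invariants is exact, so $N$ is the fixed subspace of the quotient computed in Theorem~\ref{t.A}.

The involution exchanges the blocks $(i,j)$ and $(1-j,1-i)$. Each pair of distinct blocks contributes the dimension of one of them, which gives the first two columns. The block $(1-i,i)$ has weight $-2y_i$. In type C its fixed subspace consists of the symmetric matrices, and contains $\mathfrak d$. In type D it consists of the skew-symmetric matrices, and meets $\mathfrak d$ in zero. In both cases the quotient has dimension $r(r-1)/2$.

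In type B, let $g$ fix $e_*$. Identify $\fg$ with $\bigwedge^2\bV$. Compared with type D, it has the extra summand $(\C^r\otimes V)\wedge e_*$. The algebra $\fq$ has the extra summand $(\C^r\otimes V_{>0})\wedge e_*$, and $\Ad_g\fh$ has the extra summand $(L\otimes V_{\le0})\wedge e_*$ for a line $L\subseteq\C^r$. So $N$ acquires each weight $-y_i$ with multiplicity $r-1$.

The other statements follow from \S\ref{ss.mc}, as in Corollary~\ref{c.coh}.
\end{proof}

\begin{theorem}\label{t.sharpC}
Let all $\ba^s=(0)$. For every $\chi$ in the table, some coefficient $C^w_\bv$ has a pole of order exactly $d(\chi)$ along $\chi$.
\end{theorem}

\begin{proof}
Fix $0<i<j$ and take $m$ large. Obtain $p$ from $V_{\le0}$ by replacing $e_{1-i},e_{1-j}$ with $e_i,e_j$. Let $x=\boxplus(p,\dots,p)$ and $U=W_i\oplus W_j$. Let $w$ be the Grassmannian signed permutation for which the positive elements of $w(\Z_{\le0})$ are
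\[
 i,\ j,\ j+1,\ \dots,\ j+2r-2 .
\]
Both $p$ and $w$ involve an even number of sign changes, so they are allowed in type D. The cell $\bO_w^\circ$ is determined by the dimensions of $\bE\cap\bV^-_h$ for $h\ge0$.

The standard chart at $x$ has coordinate space $\Sym^2x^*$ in type C, $\bigwedge^2x^*$ in type D, and $\bigwedge^2x^*\oplus x^*$ in type B. The condition $\dim(\bE\cap\bV^-_0)=2r$ says that the restrictions of these forms to $U$ vanish. Assuming this, define $b_h\in U^*$ as in the proof of Theorem~\ref{t.sharpA}. The forms $b_i$ and $b_j$ are constant, and the entries of the others are further independent chart coordinates. The remaining conditions are
\[
 b_h=0\ \ (0<h<i),\qquad b_h\in\C b_i\ \ (i<h<j),\qquad b_i\wedge b_j\wedge\cdots\wedge b_{j+2r-2}\ne0 .
\]
So $\bS_w|_x$ is the product of the $-\pi_\chi$ over the vanishing coordinates, times a nonzero function $\varphi$ of $q$ and the differences among $y_i,y_j,\dots,y_{j+2r-2}$.

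The function $\varphi$ is independent of $y_h$ for $i<h<j$, and is unchanged when a constant is added to all the $y$ variables. It therefore has no zero or pole along the weights in the next table. The middle column counts the vanishing coordinates of each weight. The last column is the bound given by Corollary~\ref{c.poles}.
\[
\begin{array}{l|c|c}
 \chi&\text{pole order of }\bS_w|_x&\text{bound for }\prod_sS_{v_s}|_p\\ \hline
 y_h-y_i\quad(i<h<j)&r-1&0\\
 -y_i-y_j&r^2&r\\
 -2y_i\quad\text{(type C)}&r(r+1)/2&r\\
 -2y_i\quad\text{(types B, D)}&r(r-1)/2&0\\
 -y_i\quad\text{(type B)}&r&1
\end{array}
\]
In each row the difference is $d(\chi)$. Restricting \eqref{e.coprod} to $(p,\dots,p)$ shows that some coefficient has a pole of at least this order, and Theorem~\ref{t.C} gives equality. Every weight occurs for a suitable choice of $i$ and $j$.
\end{proof}

\begin{remark}
The extra character $z$ of \cite[\S9]{A1} is recovered by substituting $y_i-z/2$ for $y_i$, since scalars act trivially on flag varieties. For $r=2$, the type C coefficients for Schubert classes are thus nonnegative in the forms $y_i-y_j$, $z-y_i-y_j$, and $z-2y_i$, where $i>j$, with degrees at most $1$, $2$, and $1$. Using independent tori as in Remark~\ref{r.big} gives the motivic form of \cite[Theorem~9.3]{A1}.
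\end{remark}

\begin{remark}
The factors $\varsigma_\chi$ come from nearby cycles with nontrivial monodromy eigenvalue in Proposition~\ref{p.hilb}. They would be absent if the iterated nearby and vanishing cycles of the module $M$ in Theorem~\ref{t.general} were unipotent, for some ordering of the coordinates. I do not know whether this holds for direct sum morphisms, or whether Theorem~\ref{t.C} is true without these factors.
\end{remark}

\end{document}
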